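\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Real-Time Scaling Limit of the Quantum Ising Chain\\ in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the transverse-field Ising chain near its critical point, driven by a
time-dependent longitudinal field, and we prove the dynamic scaling hypothesis for
this non-integrable evolution. After space, time and couplings are rescaled by their
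critical dimensions, the law of the coarse-grained magnetization converges at every
time. The driving need not be weak, slow or smooth, so quenches, ramps and periodic
protocols are all covered. The result holds on rings at any rescaled temperature, and
in infinite volume starting from the zero-field ground state. It follows from a
theorem valid in any dimension: if the Euclidean correlations of an observable with
Gaussian tails converge, then so does the real-time dynamics driven by it. The proof
combines the Wick rotation of Greenblatt, Lange, Marcelli and Porta, in resummed form,
with a relative entropy estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Dynamic scaling.}
Consider a ring of $L$ spins with Hamiltonian
\begin{equation}\label{eq:chain}
\mathcal H_g-h\sum_x\sigma^3_x,\qquad
\mathcal H_g=-\sum_x\sigma^3_x\sigma^3_{x+1}-g\sum_x\sigma^1_x .
\end{equation}
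The point $g=1$, $h=0$ is critical. On lengths and times of order $N\gg1$, the
renormalization group assigns the sizes $N^{-1}$, $N^{-15/8}$ and $N^{-1/8}$ to $1-g$,
$h$ and $\sigma^3$. The \emph{dynamic scaling hypothesis} asserts that this remains true
far from equilibrium. Let $g=1-m/N$, and let the field follow a protocol
$h(t)=N^{-15/8}f(t/N)$. Then one expects
\begin{equation}\label{eq:hyp}
N^{1/8}\,\langle\sigma^3_0\rangle_{\text{time }Nt}\longrightarrow M(t)
\qquad\text{as }N\to\infty,
\end{equation}
with $M$ determined by $f$ and by the continuum theory. This is the premise of the
finite-size scaling theory of quenches \cite{PRV} and of the scaling forms proposed for
Kibble--Zurek ramps \cite{CEGS,KCH}. It is also what allows one to compare spin chains
with simulations of the Ising field theory \cite{RMCKT,HK}, a model known for its $E_8$
spectrum \cite{Za,Co} and for confinement \cite{KCTC}.

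For $h=0$ the chain is a system of free fermions. Scaling functions can then be
computed \cite{KCH}, and the convergence of the dynamics has been proved in operator
form \cite{OS,ZW}. For $h\ne0$ the chain has no nontrivial local conserved quantities
\cite{Ch}, and the evidence for \eqref{eq:hyp} is numerical. We know of no proof for
any nonzero protocol.

Much more is known in imaginary time. For the planar Ising model the spin correlations
converge \cite{CHI}, the scaling limit in a magnetic field exists \cite{CGN}, and it is
massive \cite{CJN}. The critical quantum chain at $h=0$ is treated in \cite{LM}.
Analytic continuation turns Euclidean convergence into convergence of
\emph{equilibrium} real-time correlations \cite{Ru,BR}, and the Dyson series then
handles bounded perturbations. This does not reach \eqref{eq:hyp}. In rescaled units
the perturbation has norm at least of order $N^{1/8}$, and a general $f$ has no
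continuation to complex times.

A link between driven dynamics and Euclidean correlations was found by Greenblatt,
Lange, Marcelli and Porta \cite{GLMP}. They showed that if the switch function is
periodic in imaginary time, with the period $\beta$ of the Gibbs state, then each term
of the Duhamel series equals a time-ordered Euclidean cumulant. From this they derived
an adiabatic theorem and linear response for lattice fermions; see \cite{HLW} for spin
systems. Their results concern weak and slow perturbations, at temperatures small
compared with a power of the driving rate. In \eqref{eq:hyp} the amplitude, the rate
and the temperature are all of order one in rescaled units.

\paragraph{Our result.}
We prove \eqref{eq:hyp}, together with convergence of the full law of the
coarse-grained magnetization (Theorem \ref{thm:main}). The mass $m$ is any real number
and $f$ is any protocol of bounded variation. On a ring with $L=N$, the initial state
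may have any rescaled temperature and any rescaled longitudinal field. In infinite
volume, the initial state is the zero-field ground state.

The step from imaginary to real time is isolated in Theorem \ref{thm:gen}, which uses
neither the dimension nor solvability. For Ising ferromagnets on arbitrary graphs it
says that static scaling implies dynamic scaling, and that two models with the same
Euclidean limit have the same driven dynamics (Corollary \ref{cor:ferro}).

\paragraph{Ideas of the proof.}
We keep the two steps of \cite{GLMP}: replace the protocol by one that is periodic in
imaginary time, and rotate the time contour. Both steps are made non-perturbative.

First, we state the Wick rotation as an identity for the density matrix. Its
normalization does not depend on the driving. Real-time expectations are therefore
\emph{entire} functions of the driving amplitudes, bounded by equilibrium quantities,
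and no cluster expansion is needed.

Second, we do not lower the temperature to improve the approximation of the protocol.
At fixed $\beta$, polynomials in $e^{2\pi t/\beta}$ are already dense in $L^1$. Their
coefficients may be huge, but this does no harm because the Euclidean side is entire.
The error made in real time is controlled by a relative entropy estimate, in the
spirit of the theory of hydrodynamic limits \cite{Ya}. This estimate involves only the
original protocol, and it does not see the norm of the perturbation.

For the chain, we obtain Euclidean convergence from known form factors and crossing
estimates. Time regularity comes from reading the Wick rotation backwards: the light
cone forces the Matsubara coefficients to decay.

\paragraph{Structure of the paper.}
Section \ref{sec:model} defines the dynamics and the Euclidean objects, and Section
\ref{sec:main} states the results. Theorem \ref{thm:gen} is proved in Section
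\ref{sec:gen} and Theorem \ref{thm:main} in Section \ref{sec:chain}. The appendices
contain three equilibrium estimates for the chain at $h=0$.

\section{The model}\label{sec:model}

\begin{remark}
Constants $C,c>0$ may change from line to line. They may depend on the rescaled
parameters, but never on $L$, on $N$, or on the index $n$ used below. We write
$\|\cdot\|_p$ for Schatten norms.
\end{remark}

\subsection{Driven quantum systems}

\paragraph{Protocols and dynamics.}
Let $H$ and $\Phi$ be Hermitian matrices and let $\beta>0$. We set
$Z=\Tr e^{-\beta H}$ and $\langle A\rangle=Z^{-1}\Tr e^{-\beta H}A$.

\begin{definition}[Protocol]
A protocol is a right-continuous function $f:\R\to\R$ with a limit $f_-$ at $-\infty$,
such that $f-f_-$ is integrable and of bounded variation on every half-line
$(-\infty,T]$. We denote by $V_f(T)$ the supremum of $|f|$ plus the total variation of
$f$ on this half-line.
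\end{definition}

Let $H_-=H-f_-\Phi$, $Z_-=\Tr e^{-\beta H_-}$ and $\rho_-=e^{-\beta H_-}/Z_-$. We study
\begin{equation}
i\partial_t\rho^f(t)=[H-f(t)\Phi,\rho^f(t)],\qquad\rho^f(-\infty)=\rho_- .
\end{equation}
The solution is $\rho^f(t)=W_f(t)\rho_-W_f(t)^*$, where the unitary $W_f$ solves
\begin{equation}\label{eq:W}
i\partial_tW_f=(H-f(t)\Phi)W_f-W_fH_-,\qquad W_f(-\infty)=1 .
\end{equation}
With $\Phi_r=e^{-iH_-r}\Phi e^{iH_-r}$, it is given by the series
\begin{equation}\label{eq:dyson}
W_f(t)=\sum_{j\ge0}i^j\int_{0\le r_1\le\dots\le r_j}d\underline r\,
\Big[\prod_{l=1}^j\big(f(t-r_l)-f_-\big)\Big]\Phi_{r_1}\cdots\Phi_{r_j}.
\end{equation}
When $H_-$ has a unique ground state we also allow $\beta=\infty$, and $\rho_-$ is then
the ground state projector.

\paragraph{Euclidean correlation functions.}
For $\beta<\infty$ let $\gamma_s(\Phi)=e^{sH}\Phi e^{-sH}$ and $\omega_k=2\pi k/\beta$.
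The symbol $\mathbf T$ puts larger times to the left. For a matrix $A$ and integers
$j\ge0$, $k_1,\dots,k_j\ge0$, the \emph{Matsubara moments} are
\begin{equation}\label{eq:G}
G^A(k_1,\dots,k_j)=\int_{[0,\beta]^j}d\underline s\;e^{-i\sum_l\omega_{k_l}s_l}
\big\langle\mathbf T\gamma_{s_1}(\Phi)\cdots\gamma_{s_j}(\Phi)\,A\big\rangle .
\end{equation}
Their generating function, for $c=(c_0,\dots,c_K)\in\mathbb C^{K+1}$, is
\begin{equation}\label{eq:gen}
\mathcal G^A(c)=\sum_{j\ge0}\frac1{j!}\sum_{k_1,\dots,k_j=0}^K
c_{k_1}\cdots c_{k_j}\,G^A(k_1,\dots,k_j).
\end{equation}

\subsection{The Ising chain}

\paragraph{Rescaling.}
Fix $m\in\R$. Let $L\ge N$ be integers and $g=1-m/N$, with $N$ so large that
$g\in[1/2,2]$. Label the sites by $x\in(-L/2,L/2]$, and let $E$ be the ground state
energy of $\mathcal H_g$. For a bounded, locally Riemann integrable $u:\R\to\R$, we set
\begin{equation}\label{eq:scaled}
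H=N(\mathcal H_g-E),\qquad\Phi(u)=N^{-7/8}\sum_xu(x/N)\,\sigma^3_x,\qquad\Phi=\Phi(1).
\end{equation}
Evolving with $H-f(t)\Phi$ up to time $t$ is the same as evolving with
\eqref{eq:chain}, in the field $N^{-15/8}f(\cdot/N)$, up to time $Nt$. All ground
states below are unique by the Perron--Frobenius theorem.

\paragraph{Path measure.}
By the Trotter formula, the Gibbs state of $H$ is described by a probability measure
$\E$ on spins $\sigma(x,\tau)=\pm1$, with $\tau\in\R/N\beta\Z$; see \cite{BG}. Let
$X_u(s)=N^{-7/8}\sum_xu(x/N)\sigma(x,Ns)$. Then
\begin{equation}\label{eq:path}
\big\langle\mathbf T\gamma_{s_1}(\Phi)\cdots\gamma_{s_j}(\Phi)F(\Phi(u))\big\rangle
=\E\big[X_1(s_1)\cdots X_1(s_j)F(X_u(0))\big].
\end{equation}
The measure is a limit of classical ferromagnets, so it satisfies the Griffiths, FKG
and GHS inequalities. We also use Newman's inequality \cite{Ne}: in a zero-field
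ferromagnet, a linear combination $Y$ of spins with non-negative coefficients obeys
\begin{equation}\label{eq:newman}
\E e^{\lambda Y}\le e^{\lambda^2\E Y^2/2}\qquad(\lambda\in\R).
\end{equation}
If the coefficients have both signs, the first Griffiths inequality shows that the
bound holds with their absolute values on the right-hand side.

\section{Main result}\label{sec:main}

We begin with the general theorem. Fix $\beta<\infty$ and consider a sequence of
triples $(H_n,\Phi_n,A_n)$, on spaces of arbitrary finite dimension, with
$\|A_n\|\le1$. Both assumptions concern the undriven Gibbs state.

\begin{assumption}[Gaussian bound]\label{ass:gauss}
There is $v>0$ such that $\langle e^{\lambda\Phi_n}\rangle\le e^{v\lambda^2/2}$ for all
$n$ and all $\lambda\in\R$.
\end{assumption}

\begin{assumption}[Euclidean convergence]\label{ass:conv}
Each of the moments $G_n^{A_n}(k_1,\dots,k_j)$ and $G_n^{1}(0,\dots,0)$ has a limit as
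$n\to\infty$.
\end{assumption}

We write $\mathcal G_\infty^A$ and $\mathcal G_\infty^1$ for the series \eqref{eq:gen}
built from these limits.

\begin{definition}[Matsubara polynomial]
A Matsubara polynomial is a protocol $p(t)=\sum_{k=0}^Kc_ke^{\omega_kt}$ with real
coefficients. We write $c(t)=(c_ke^{\omega_kt})_{k=0}^K$.
\end{definition}

\begin{theorem}[From imaginary to real time]\label{thm:gen}
Suppose that Assumptions \ref{ass:gauss} and \ref{ass:conv} hold, and let $f$ be a
protocol. Then $\Tr A_n\rho_n^f(t)$ converges to a limit $a^f(t)$, uniformly on every
half-line $t\le T$. The series $\mathcal G^A_\infty$ is entire. For every Matsubara
polynomial $p$ with $c_0=f_-$, and for $t\le T$,
\begin{equation}\label{eq:limit}
\Big|a^f(t)-\frac{\mathcal G_\infty^A(c(t))}{\mathcal G_\infty^1(f_-)}\Big|
\le\big(8v\beta V_f(T)+4\sqrt v\big)\int_{-\infty}^T|f-p|\,ds .
\end{equation}
The right-hand side can be made arbitrarily small. In particular, $a^f$ is determined
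by $f$ and by the limiting Matsubara moments.
\end{theorem}

\begin{cor}[Static scaling implies dynamic scaling]\label{cor:ferro}
Let $H_n$ be ferromagnetic transverse-field Ising Hamiltonians on arbitrary finite
graphs, without longitudinal field. Let $\Phi_n$ be combinations of the $\sigma^3_x$
with non-negative coefficients, such that $\sup_n\langle\Phi_n^2\rangle<\infty$.
Suppose that the Euclidean processes $X_n(s)$ associated with $\Phi_n$ converge in
finite-dimensional distributions. Then, for every protocol $f$ and every $t$, the law
of $\Phi_n$ in the state $\rho_n^f(t)$ converges weakly. Its limit depends only on $f$,
$t$ and the limiting distributions.
\end{cor}

For the chain no assumption is needed.

\begin{theorem}[Main result]\label{thm:main}
Let $m\in\R$, let $f$ be a protocol and let $t\in\R$. Consider the system
\eqref{eq:scaled} in either of the following regimes.
\begin{enumerate}
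\item[(a)] \emph{Finite size.} The inverse temperature $\beta\in(0,\infty]$ is
arbitrary, and $L=N\to\infty$.
\item[(b)] \emph{Infinite volume.} We have $\beta=\infty$, the protocol vanishes at
negative times, $u$ has compact support, and $N\to\infty$ with $L/N\to\infty$.
\end{enumerate}
Then the law of $\Phi(u)$ in the state $\rho^f(t)$ converges weakly, and the limit
\begin{equation}\label{eq:M}
M(t)=\lim N^{1/8}\Tr\sigma_0^3\,\rho^f(t)
\end{equation}
exists and is finite. In case (b) the limits do not depend on how $L/N$ diverges; in
particular one may send $L\to\infty$ first.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{itemize}
\item[(i)] Since $u$ is arbitrary, the joint law of finitely many $\Phi(u_i)$ converges
as well.
\item[(ii)] A step function $f$ in (a) gives the finite-size scaling of longitudinal
quenches proposed in \cite{PRV}. A linear $f$ between two constant values gives the
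lattice version of the ramps simulated in \cite{HK}. The amplitude and the duration are
arbitrary, and $f$ may change sign.
\item[(iii)] The exponent $1/8$ is sharp: we check in Section \ref{sec:finite} that $M$
does not vanish identically in (a).
\item[(iv)] We obtain no rate of convergence. The transverse field is constant in time,
and the longitudinal field stays of order $N^{-15/8}$. In dimension $d\ge2$, Corollary
\ref{cor:ferro} is conditional on the existence of the Euclidean limit.
\end{itemize}
\end{remark}

The proof is organized as follows. Section \ref{sec:wick} gives the Wick rotation for
Matsubara polynomials. Section \ref{sec:aux} compares a general protocol with a
polynomial one, and Section \ref{sec:concl} combines the two. Section \ref{sec:eucl}
verifies both assumptions for the chain. Sections \ref{sec:finite} and \ref{sec:inf}
then take the limits of zero temperature and of infinite volume.

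\section{Proof of Theorem \ref{thm:gen}}\label{sec:gen}

We drop the index $n$ until Section \ref{sec:concl}. Assumption \ref{ass:gauss} implies
$\langle\Phi\rangle=0$. By the Peierls--Bogoliubov and Golden--Thompson inequalities,
\begin{equation}\label{eq:Z}
Z\le\Tr e^{-\beta(H-\lambda\Phi)}\le Z\,e^{v\beta^2\lambda^2/2}\qquad(\lambda\in\R).
\end{equation}

\subsection{Wick rotation}\label{sec:wick}

For $c\in\mathbb C^{K+1}$ let $\mathcal E_c(s)$ solve
\begin{equation}\label{eq:E}
\partial_s\mathcal E_c(s)=-\Big(H-\sum_{k=0}^Kc_ke^{-i\omega_ks}\,\Phi\Big)
\mathcal E_c(s),\qquad\mathcal E_c(0)=1 .
\end{equation}
Expanding $e^{sH}\mathcal E_c(s)$ in powers of $c$ gives
\begin{equation}\label{eq:EG}
\Tr A\,\mathcal E_c(\beta)=Z\,\mathcal G^A(c),\qquad Z_-=Z\,\mathcal G^1(f_-).
\end{equation}
The next statement is a resummed form of the Wick rotation lemma of \cite{GLMP}.

\begin{proposition}[Wick rotation]\label{prop:wick}
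For every Matsubara polynomial $p$ and every $t\in\R$, with $f_-=c_0$,
\begin{equation}\label{eq:wick}
\rho^p(t)=\frac{\mathcal E_{c(t)}(\beta)}{Z_-},\qquad\text{and hence}\qquad
\Tr A\rho^p(t)=\frac{\mathcal G^A(c(t))}{\mathcal G^1(f_-)} .
\end{equation}
\end{proposition}

\begin{proof}
Take $f=p$ in \eqref{eq:dyson} and replace $t$ by $z\in\mathbb C$. The $j$-th term has
norm at most
\[
\frac1{j!}\Big(\|\Phi\|\sum_{k\ge1}\frac{|c_k|}{\omega_k}
e^{\omega_k\operatorname{Re}z}\Big)^j .
\]
So $W_p$ extends to an entire function, which still solves \eqref{eq:W}. Since
$p(z-i\beta)=p(z)$, we also have $W_p(z-i\beta)=W_p(z)$.

Let $Y(s)=W_p(t-is)e^{-sH_-}$. By \eqref{eq:W},
\[
\partial_sY(s)=-\big(H-p(t-is)\Phi\big)Y(s).
\]
This is equation \eqref{eq:E} with coefficients $c(t)$, so
$Y(\beta)=\mathcal E_{c(t)}(\beta)Y(0)$. By periodicity this reads
$W_p(t)e^{-\beta H_-}=\mathcal E_{c(t)}(\beta)W_p(t)$. We multiply on the right by
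$W_p(t)^*$ and divide by $Z_-$.
\end{proof}

The denominator in \eqref{eq:wick} does not involve $c_1,\dots,c_K$, and it is at least
$1$ by \eqref{eq:Z}. It remains to bound the numerator.

\begin{lemma}\label{lem:entire}
For all $c\in\mathbb C^{K+1}$, with $|c|=\sum_k|c_k|$, we have
$|\mathcal G^A(c)|\le\|A\|\,e^{v\beta^2|c|^2/2}$.
\end{lemma}

\begin{proof}
The matrix $\mathcal E_c(\beta)$ is the limit as $J\to\infty$ of a product of $J$
factors $e^{-(\beta/J)(H-\lambda_l\Phi)}$, with $\lambda_l\in\mathbb C$ and
$|\lambda_l|\le|c|$. Recall that $\|e^B\|_J\le\|e^{(B+B^*)/2}\|_J$ for every matrix $B$
\cite[Theorem IX.3.1]{Bh}. By H\"older's inequality, the trace norm of the product is
at most
\[
\prod_{l=1}^J\Big(\Tr e^{-\beta(H-(\operatorname{Re}\lambda_l)\Phi)}\Big)^{1/J}.
\]
The claim follows from \eqref{eq:Z} and \eqref{eq:EG}.
\end{proof}

\subsection{The auxiliary dynamics}\label{sec:aux}

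We now control the error made by replacing $f$ with a Matsubara polynomial. The first
step is to show that the fluctuations of $\Phi$ stay bounded along the evolution.

\begin{lemma}[Propagation of second moments]\label{lem:entropy}
For all $t\le T$,
\begin{equation}\label{eq:second}
\big(\Tr\Phi^2\rho^f(t)\big)^{1/2}\le4v\beta V_f(T)+2\sqrt v .
\end{equation}
If $\Psi$ is any Hermitian matrix with
$\langle e^{\lambda\Psi}\rangle\le e^{v'\lambda^2/2}$ for all $\lambda\in\R$, then
$\Tr\Psi^2\rho^f(t)$ is bounded for $t\le T$ in terms of $v$, $v'$, $\beta$ and
$V_f(T)$.
\end{lemma}

\begin{proof}
Let $\mu(t)=\Tr\Phi\rho^f(t)$ and $y=\sup_{t\le T}\Tr\Phi^2\rho^f(t)$. The quantity $y$
is finite because $\Phi$ is a matrix. The energy balance is
\begin{equation}\label{eq:balance}
\Tr(H-f(t)\Phi)\rho^f(t)=\Tr H_-\rho_--\int_{-\infty}^t\mu\,df .
\end{equation}
Let $S(t)$ be the relative entropy of $\rho^f(t)$ with respect to $e^{-\beta H}/Z$. The
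von Neumann entropy is conserved and equals $\beta\Tr H_-\rho_-+\log Z_-$. Therefore,
using $Z_-\ge Z$ and $|\mu|\le\sqrt y$,
\[
S(t)=\beta\Big(f(t)\mu(t)-\int_{-\infty}^t\mu\,df\Big)-\log\frac{Z_-}{Z}
\le\beta V_f(T)\sqrt y .
\]
For every Hermitian $B$, the Gibbs variational principle and the Golden--Thompson
inequality give
\begin{equation}\label{eq:entropy}
\Tr B\rho^f(t)\le S(t)+\log\langle e^B\rangle .
\end{equation}
Averaging Assumption \ref{ass:gauss} over a centered Gaussian $\lambda$ of variance
$1/(2v)$ yields
\begin{equation}\label{eq:sq}
\langle e^{\Phi^2/(4v)}\rangle\le\sqrt2 .
\end{equation}
With $B=\Phi^2/(4v)$ we find $y\le4v\beta V_f(T)\sqrt y+2v\log2$, which implies
\eqref{eq:second}. The last claim follows from \eqref{eq:entropy} with
$B=\Psi^2/(4v')$.
\end{proof}

\begin{proposition}[Comparison of dynamics]\label{prop:comp}
Let $f$ and $p$ be protocols with the same limit at $-\infty$. Then, for $t\le T$,
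\begin{equation}\label{eq:comp}
\|\rho^f(t)-\rho^p(t)\|_1\le\big(8v\beta V_f(T)+4\sqrt v\big)
\int_{-\infty}^T|f-p|\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Let $R(t)=e^{iH_-t}W_p(t)^*W_f(t)e^{-iH_-t}$. By \eqref{eq:W}, $R(-\infty)=1$ and
\[
i\partial_tR=-(f-p)\,e^{iH_-t}W_p^*\,\Phi\,W_fe^{-iH_-t}.
\]
Since $\rho_-$ commutes with $H_-$,
\[
\big\|(W_f(t)-W_p(t))\rho_-^{1/2}\big\|_2=\big\|(R(t)-1)\rho_-^{1/2}\big\|_2
\le\int_{-\infty}^t|f-p|\,\big(\Tr\Phi^2\rho^f(s)\big)^{1/2}ds .
\]
The left-hand side of \eqref{eq:comp} is at most twice this quantity. We conclude by
\eqref{eq:second}.
\end{proof}

Note that the constant in \eqref{eq:comp} does not depend on $p$.

\subsection{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Lemma \ref{lem:entire}, the entire functions $\mathcal G_n^{A_n}$ are locally
uniformly bounded. Their Taylor coefficients converge by Assumption \ref{ass:conv}.
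Hence they converge locally uniformly to the entire function $\mathcal G^A_\infty$. In
the same way, $\mathcal G^1_n(f_-)\to\mathcal G_\infty^1(f_-)\ge1$. For a fixed
polynomial $p$, the vector $c(t)$ stays bounded for $t\le T$. So, by Proposition
\ref{prop:wick}, $\Tr A_n\rho_n^p(t)$ converges uniformly for $t\le T$.

It remains to approximate $f$. Let $x=e^{\omega_1t}$ and $\varphi(x)=(f(t)-f_-)/x$. For
a Matsubara polynomial with $c_0=f_-$,
\[
\int_{-\infty}^T|f-p|\,dt=\frac1{\omega_1}\int_0^{e^{\omega_1T}}
\Big|\varphi(x)-\sum_{k=1}^Kc_kx^{k-1}\Big|\,dx .
\]
The function $\varphi$ is integrable, and polynomials are dense in $L^1$ of a bounded
interval. So this quantity can be made arbitrarily small. Since \eqref{eq:comp} is
uniform in $n$, the sequence $\Tr A_n\rho_n^f(t)$ is uniformly Cauchy for $t\le T$.
Letting $n\to\infty$ in \eqref{eq:comp} gives \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ferro}]
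Assumption \ref{ass:gauss} follows from \eqref{eq:newman}. In particular, all moments
of $X_n(s)$ are bounded uniformly in $n$ and $s$. Take $A_n=e^{i\lambda\Phi_n}$. The
integrands in \eqref{eq:G} are expectations of the form \eqref{eq:path}, so they are
uniformly bounded and converge pointwise. This gives Assumption \ref{ass:conv}. By
Theorem \ref{thm:gen} the characteristic functions converge, and the laws are tight by
\eqref{eq:second}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:chain}

We may assume $|u|\le1$. We shall use the Lieb--Robinson bound \cite{NSY}. If
$\sigma_x^3(\tau)$ denotes the Heisenberg evolution generated by $\mathcal H_g$, it
gives
\begin{equation}\label{eq:LR}
\|[\sigma_x^3(\tau),\sigma_y^3]\|\le Ce^{C|\tau|-\operatorname{dist}(x,y)} .
\end{equation}

\subsection{The Euclidean scaling limit}\label{sec:eucl}

In this section $L=N$ and $\beta<\infty$.

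\begin{lemma}\label{lem:var}
For an interval $I$ of at most $r$ sites, let $S_I=\sum_{x\in I}u(x/L)\sigma_x^3$. Then
$\langle S_I^2\rangle\le Cr^{7/4}$. Moreover, $\Phi(u)$ satisfies Assumption
\ref{ass:gauss}.
\end{lemma}

\begin{proof}
Let $d=\operatorname{dist}(x,y)$. In the space-time torus we can place disjoint boxes of
radius $cd$ around $(x,0)$ and $(y,0)$. By the second Griffiths inequality, fixing
their boundary spins to $+1$ increases the correlation. Lemma \ref{lem:arm} then gives
\[
0\le\langle\sigma_x^3\sigma_y^3\rangle\le C(1+d)^{-1/4}.
\]
Summing over $x,y\in I$ proves the first claim. The second follows from the case $r=L$
and \eqref{eq:newman}.
\end{proof}

\begin{lemma}[Time regularity]\label{lem:reg}
$\E\,(X_u(s)-X_u(0))^2\le C|s|^{3/4}$.
\end{lemma}

\begin{proof}
Let $\chi(t)=i\langle[e^{iHt}\Phi(u)e^{-iHt},\Phi(u)]\rangle$. We claim that
\begin{equation}\label{eq:chi}
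|\chi(t)|\le Ct^{3/4}\qquad(t\ge0).
\end{equation}
For $t\ge1$ this follows from Lemma \ref{lem:var} and the Cauchy--Schwarz inequality.
For $t\le1/L$, we use $\chi(0)=0$ and the bound $|\chi'(t)|\le CL^{1/4}$, which follows
from \eqref{eq:LR}.

For $1/L\le t\le1$, let $r=\lceil Lt\rceil$ and divide the ring into at most $2L/r$
intervals $I$ of at most $r$ sites. Let $I'$ be the set of sites within distance $C_0r$
of $I$. If $C_0$ is large, \eqref{eq:LR} shows that the sites outside $I'$ contribute
at most $C$ to the commutator with $S_I(Lt)$. The remaining part satisfies
\[
|\langle[S_I(Lt),S_{I'}]\rangle|
\le2\langle S_I^2\rangle^{1/2}\langle S_{I'}^2\rangle^{1/2}\le Cr^{7/4}.
\]
Hence $|\chi(t)|\le CL^{-7/4}(L/r)r^{7/4}\le Ct^{3/4}$, which proves \eqref{eq:chi}.

We now use the Wick rotation at first order. For $k\ge1$,
\begin{equation}\label{eq:first}
\widehat C_k:=\int_0^\beta e^{i\omega_ks}\,\E[X_u(s)X_u(0)]\,ds
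=\int_0^\infty e^{-\omega_kt}\chi(t)\,dt .
\end{equation}
Indeed, in an eigenbasis of $H$ with eigenvalues $E_a$ and Gibbs weights $\rho_a$, both
sides are equal to
\begin{equation}\label{eq:spec}
\sum_{a,b}|\Phi(u)_{ab}|^2\,
\frac{(\rho_a-\rho_b)(E_b-E_a)}{(E_b-E_a)^2+\omega_k^2}.
\end{equation}
By \eqref{eq:chi}, $0\le\widehat C_k\le Ck^{-7/4}$. Therefore
\[
\E(X_u(s)-X_u(0))^2=\frac4\beta\sum_{k\ge1}(1-\cos\omega_ks)\,\widehat C_k
\le C|s|^{3/4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:eucl}
Assumption \ref{ass:conv} holds along $L\to\infty$, with $A=e^{i\Phi(u)}$.
\end{proposition}

\begin{proof}
We first show that $\E[X_{u_1}(s_1)\cdots X_{u_j}(s_j)]$ converges when the times are
distinct. After relabelling, it equals
\[
Z^{-1}\Tr\prod_{l=1}^je^{-\delta_lH}\Phi(u_l),\qquad
\delta_l>0,\quad\sum_l\delta_l=\beta .
\]
Let $\delta=\frac14\min_l\delta_l$. By Lemma \ref{lem:var} at inverse temperature
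$4\delta$, and by Proposition \ref{prop:ff}(i),
\[
\|e^{-\delta H}\Phi(u_l)e^{-\delta H}\|^2\le\Tr e^{-4\delta H}\Phi(u_l)^2\le C .
\]
Expand the trace in the eigenbasis of Appendix \ref{app:ff}. The term with intermediate
states $a_1,\dots,a_j$ is bounded by $C\prod_le^{-2\delta E_{a_l}}$. By Proposition
\ref{prop:ff}(i), this is dominated by a summable function of the labels that does not
depend on $L$. By parts (ii) and (iii), each term converges. So the trace converges,
and for the same reason so does $Z\ge1$.

By Lemma \ref{lem:var}, $\E|X_u(s)|^k\le(Ck)^{k/2}$ for all $k\ge1$. Together with
H\"older's inequality and dominated convergence, this shows that all time integrals of
the above moments against bounded functions converge. In particular the moments $G^1$
converge.

Finally, write $G^A$ using \eqref{eq:path}, and replace $X_u(0)$ by
$\overline X=\epsilon^{-1}\int_0^\epsilon X_u(s)\,ds$. By Lemma \ref{lem:reg}, the error
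is at most $C\epsilon^{3/8}$, uniformly in $L$. Expand $e^{i\overline X}$ in powers of
$\overline X$. The series converges uniformly in $L$ by the moment bound, and each of
its terms converges as $L\to\infty$. Since $\epsilon$ is arbitrary, $G^A$ converges.
\end{proof}

\subsection{Finite size}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\beta<\infty$. Lemma \ref{lem:var} and Proposition \ref{prop:eucl} allow us to
apply Theorem \ref{thm:gen} with $A=e^{i\lambda\Phi(u)}$, for every $\lambda\in\R$. So
the characteristic function of $\Phi(u)$ in the state $\rho^f(t)$ converges. By Lemma
\ref{lem:entropy} its second moment is bounded. Hence its law and its mean converge. By
translation invariance, the mean of $\Phi(1)$ is $L^{1/8}\Tr\sigma_0^3\rho^f(t)$.

To treat $\beta=\infty$, we first show that the spectral gap of $H_-$ is at least the
gap $\Gamma$ of $H$. The argument is classical; see \cite{Si}. By spin flip we may
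assume $f_-\ge0$. Let $\Omega$ be the ground state of $H_-$, and let
$\operatorname{Cov}$ refer to its path measure. By the GHS inequality, the covariance
of two spins at rescaled time distance $s$ is at most its value at $f_-=0$, hence at
most $e^{-\Gamma s}$. Let $F$ be a real function of the spins at one time, and let
$S=\sum_x\sigma_x$. For some constant $C_F$, both $C_FS+F$ and $C_FS-F$ are increasing.
The FKG inequality then gives
\[
\operatorname{Cov}(F(0),F(s))\le C_F^2\operatorname{Cov}(S(0),S(s))
\le C_F^2L^2e^{-\Gamma s}.
\]
The vectors $F\Omega$ span the Hilbert space, because $\Omega$ is strictly positive. So
the gap of $H_-$ is at least $\Gamma$. By Proposition \ref{prop:ff}(ii),
$\Gamma\ge c>0$.

Let $E_-$ be the lowest eigenvalue of $H_-$. Using the ground state of $H$ as a trial
state gives $E_-\le0$. By \eqref{eq:Z} at $\beta=1$ and Proposition \ref{prop:ff}(i), we
get $\Tr e^{-(H_--E_-)}\le C$. Write $\rho_{-,\beta}$ for the initial state at inverse
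temperature $\beta\ge1$. It follows that
\[
\|\rho_{-,\beta}-\rho_{-,\infty}\|_1\le Ce^{-c\beta},\qquad
\rho_{-,\infty}\le C\rho_{-,1},
\]
uniformly in $L$. The unitary $W_f(t)$ does not depend on $\beta$, so both relations
persist at time $t$. The first one transfers the convergence of characteristic
functions to $\beta=\infty$. The second one transfers the bound on second moments.
\end{proof}

We can now justify Remark \ref{rem:main}(iii). Let $\beta<\infty$ and
$f(t)=\lambda e^{\omega_1t}$. By Proposition \ref{prop:wick},
\[
\Tr\Phi\rho^f(t)=\E\Big[X_1(0)\exp\Big(\lambda e^{\omega_1t}
\int_0^\beta e^{-i\omega_1s}X_1(s)\,ds\Big)\Big].
\]
This is entire in $\lambda$, and locally bounded uniformly in $L$. By Vitali's theorem
its derivative at $\lambda=0$, which is $e^{\omega_1t}\widehat C_1$ with $u=1$,
converges to that of $M(t)$. All terms of \eqref{eq:spec} are non-negative. By
Proposition \ref{prop:ff}, the term formed by the lowest states of the two sectors has
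a positive limit. So $M(t)\ne0$ for small $\lambda\ne0$.

\subsection{Infinite volume}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $t\ge0$. Suppose first that $L=\ell N$, with $\ell$ a fixed integer. If we measure
lengths in units of $L$, we are in case (a), with mass $\ell m$, protocol
$\ell^{15/8}f(\ell\,\cdot)$, test function $\ell^{7/8}u(\ell\,\cdot)$ and time
$t/\ell$. So the law of $\Phi(u)$ converges to some probability measure $\nu_\ell$.

Let $F$ be a bounded function. The Lieb--Robinson bound also holds for the driven
dynamics \cite{NSY}. Hence the Heisenberg evolution of $F(\Phi(u))$ up to time $t$
differs in norm by at most $\epsilon_N\|F\|_\infty$ from an operator $O$ with the
following properties. It has norm at most $\|F\|_\infty$, it is supported on $RN$
consecutive sites, and it does not depend on $L\ge4RN$. Here $R$ depends only on $t$
and $u$, and $\epsilon_N\to0$.

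By Lemma \ref{lem:local}, the expectations of $F(\Phi(u))$ on two rings of sizes
$L,L'\ge\ell N$, with $\ell\ge4R$, therefore differ by at most
\[
(C/\ell+2\epsilon_N)\,\|F\|_\infty .
\]
It follows that $(\nu_\ell)$ is Cauchy in total variation. It also follows that the law
of $\Phi(u)$ converges to $\lim_\ell\nu_\ell$ whenever $N\to\infty$ and
$L/N\to\infty$.

It remains to prove \eqref{eq:M}. Let $\Psi=\Phi(\mathbf 1_{[0,1)})$, whose mean is
$N^{1/8}\Tr\sigma_0^3\rho^f(t)$. It suffices to bound
$y=\sup_{0\le s\le t}\Tr\Psi^2\rho^f(s)$ uniformly in $N$ and in $L\ge5N$. We repeat the
proof of Lemma \ref{lem:entropy}, this time per unit length.

Let $\Psi_1,\dots,\Psi_J$ be translates of $\Psi$ by multiples of $5N$, with
$J=\lfloor L/(5N)\rfloor$. Let $\langle\cdot\rangle_5$ be the Gibbs state of $H$ at
inverse temperature $5$, and let $B=\kappa\sum_j\Psi_j^2$ with $\kappa>0$. In the
space-time torus, surround the supports of the $\Psi_j$ by disjoint boxes of radius
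$2N$. The function $e^B$ is a combination of products of spins with non-negative
coefficients. By the second Griffiths inequality, its expectation increases if we fix
the boundary spins of all boxes to $+1$, and it then factorizes.

In a single box, Lemma \ref{lem:arm} gives $\E^+\Psi^2\le C$, as in Lemma
\ref{lem:var}. For even functions of the spins, $\E^+$ agrees with the zero-field
ferromagnet in which the boundary is merged into one spin. So \eqref{eq:newman} and the
argument for \eqref{eq:sq} apply. For a small constant $\kappa$ we obtain
$\langle e^B\rangle_5\le2^{J/2}$.

The state $\rho^f(s)$ is pure. Its relative entropy with respect to
$\langle\cdot\rangle_5$ is therefore $5\Tr H\rho^f(s)+\log\Tr e^{-5H}$. The second term
is at most $CL/N$ by \eqref{eq:energies} and \eqref{eq:linear}. By translation
invariance $|\Tr\Phi\rho^f(s)|\le(L/N)\sqrt y$. So \eqref{eq:balance} bounds the first
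term by $5V_f(t)(L/N)\sqrt y$. Now \eqref{eq:entropy} yields
\[
\kappa Jy\le C\,\frac LN\,\big(1+\sqrt y\big),
\]
and hence $y\le C$.
\end{proof}

\appendix

\section{The one-arm bound}\label{app:arm}

Let $\pi_g(r)$ be the expectation of $\sigma(0,0)$ in the zero-field path measure of
$\mathcal H_g$ on the box $B_r=[-r,r]^2\cap(\Z\times\R)$, with $+$ boundary conditions.

\begin{lemma}\label{lem:arm}
For every $m_0\ge1$ there is $C$ such that $\pi_g(r)\le Cr^{-1/8}$ whenever $r\ge1$ and
$g\ge1-m_0/r$.
\end{lemma}

\begin{proof}
The function $\pi_g(r)$ is non-increasing in $g$ and in $r$. So we may assume that $r$
is a large multiple of $4$ and that $g=1-m_0/r$. We use the random-cluster
representation on $\Z\times\R$, with cuts at rate $g$, bridges at rate $2$ and cluster
weight $2$. In this representation $\pi_g(r)$ is the wired probability that $0$ is
connected to $\partial B_r$. Let $\phi$ be the free infinite-volume measure. We need
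two known results.

The first is the box-crossing property \cite[Theorem 1.5 and Section 5]{DLM}. At $g=1$,
a rectangle of fixed aspect ratio is crossed by an open path, in a prescribed
direction, with $\phi$-probability bounded below uniformly in its size. By monotonicity
the same holds for $g<1$.

The second concerns the equal-time correlation at distance $n$ in the infinite chain.
It is the $n\times n$ Toeplitz determinant with symbol $((1-g/z)/(1-gz))^{1/2}$
\cite{Pf}. If $n(1-g)$ is kept fixed, $n^{1/4}$ times this determinant has a finite
limit \cite{WMTB,CIK}. With $w=(4r,0)$, this gives
$\phi(0\leftrightarrow w)\le Cr^{-1/4}$.

Consider the event that $B_r\setminus B_{r/2}$ and its translate by $w$ both contain
open circuits around their centers, and that the two outermost circuits are connected
to each other. It occurs if the circuits exist and $[0,4r]\times[-r/4,r/4]$ is crossed
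horizontally. By the box-crossing property and the FKG inequality, its probability is
at least $c$.

Condition on the outermost circuits and on the configuration outside them. Inside, we
find independent wired measures on subdomains of the two boxes. By monotonicity in the
domain, each center is connected to its circuit with probability at least $\pi_g(r)$.
Hence $c\,\pi_g(r)^2\le\phi(0\leftrightarrow w)\le Cr^{-1/4}$.
\end{proof}

\section{Spectrum and form factors}\label{app:ff}

We recall the solution of $\mathcal H_g$ for $g\ne1$. Let $\mathcal Q$ and $\mathcal P$
be the sets of $k\in[-\pi,\pi)$ with $e^{ikL}=-1$ and $e^{ikL}=1$, respectively. Let
\begin{equation}\label{eq:linear}
\varepsilon_k=2\,|1-ge^{ik}|\ge c|k|,\qquad
\varepsilon_{kk'}=\tfrac12(\varepsilon_k+\varepsilon_{k'}).
\end{equation}
An eigenbasis consists of two sectors. The vectors $|\mathbf q\rangle$ are labelled by
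the subsets $\mathbf q\subset\mathcal Q$ of even cardinality. The vectors
$|\mathbf p\rangle$ are labelled by the subsets $\mathbf p\subset\mathcal P$, of even
cardinality if $g<1$ and of odd cardinality if $g>1$. The eigenvalues of
$\mathcal H_g-E$ are, respectively,
\begin{equation}\label{eq:energies}
\sum_{q\in\mathbf q}\varepsilon_q\qquad\text{and}\qquad
\frac{\Delta_L}L+\sum_{p\in\mathbf p}\varepsilon_p,\qquad
\Delta_L=\frac L2\Big(\sum_{\mathcal Q}\varepsilon_q-\sum_{\mathcal P}\varepsilon_p\Big).
\end{equation}
Poisson summation, followed by contraction of the contour onto the cut of
$\varepsilon$, gives
\begin{equation}\label{eq:Delta}
\Delta_L=\frac{2L\sqrt g}\pi\int_{L|\log g|}^\infty
\frac{\sqrt{2\cosh(y/L)-g-g^{-1}}}{\sinh y}\,dy>0 .
\end{equation}

The spin $\sigma_x^3$ has no matrix elements within a sector. Those between the sectors
were computed in \cite{GIPST,IST}; we use the form given in \cite{CEF}. Let
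$a=|\mathbf q|$ and $b=|\mathbf p|$. For a suitable choice of the phases of the
eigenvectors,
\begin{equation}\label{eq:ff}
\begin{split}
\langle\mathbf q|\sigma_x^3|\mathbf p\rangle={}&\theta_{ab}\,
e^{-ix(\sum q-\sum p)}\,(4g)^{(a-b)^2/4}\sqrt{\xi}\,
\prod_q\Big(\frac{e^{\eta_q}}{L\varepsilon_q}\Big)^{1/2}
\prod_p\Big(\frac{e^{-\eta_p}}{L\varepsilon_p}\Big)^{1/2}\\
&\times\prod_{q<q'}\frac{\sin\frac{q-q'}2}{\varepsilon_{qq'}}
\prod_{p<p'}\frac{\sin\frac{p-p'}2}{\varepsilon_{pp'}}
\prod_{q,p}\frac{\varepsilon_{qp}}{\sin\frac{q-p}2}.
\end{split}
\end{equation}
Here $q,q'$ run over $\mathbf q$, while $p,p'$ run over $\mathbf p$. The phase
$\theta_{ab}$ depends only on $a$ and $b$, and
\[
e^{\eta_k}=\frac{\prod_{\mathcal Q}\varepsilon_{kq}}{\prod_{\mathcal P}\varepsilon_{kp}},
\qquad
\xi^4=|1-g^2|\;
\frac{\prod_{\mathcal Q\times\mathcal P}\varepsilon_{qp}^2}
{\prod_{\mathcal Q\times\mathcal Q}\varepsilon_{qq'}
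\prod_{\mathcal P\times\mathcal P}\varepsilon_{pp'}} .
\]
The proof below shows that \eqref{eq:ff} has a finite limit as $g\uparrow1$ at fixed
$L$. At $g=1$ we use this limit, together with a limiting eigenbasis.

We label the eigenvectors by the rescaled momenta $\kappa=Lk$. The labels are then
finite subsets of $2\pi(\Z+\frac12)$ or of $2\pi\Z$, and do not refer to $L$.

\begin{proposition}\label{prop:ff}
Let $L=N$ and $g=1-m/L$.
\begin{enumerate}
\item[(i)] The eigenvalue of $H$ with a given label is at least $c\sum|\kappa|$, where
the sum runs over the label. In particular, $\Tr e^{-sH}\le C_s$ for all $s>0$.
\item[(ii)] For each fixed label, the eigenvalue converges as $L\to\infty$. The gap of
$H$ is bounded below uniformly in $L$.
\item[(iii)] For each fixed pair of labels, $\langle\mathbf q|\Phi(u)|\mathbf p\rangle$
converges. For $u=1$ and the lowest states of the two sectors, the limit is nonzero.
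\end{enumerate}
\end{proposition}

\begin{proof}
Let $e_\kappa=L\varepsilon_{\kappa/L}$. Then $e_\kappa\ge c|\kappa|$ and
$e_\kappa\to2\sqrt{m^2+\kappa^2}$. By dominated convergence in \eqref{eq:Delta},
\[
\Delta_L\to\frac2\pi\int_{|m|}^\infty\frac{\sqrt{y^2-m^2}}{\sinh y}\,dy>0 .
\]
This proves (i) and (ii).

For (iii), we must show that $L^{1/8}$ times \eqref{eq:ff} converges at $x=0$. The sum
over $x$ in $\Phi(u)$ is then a convergent Riemann sum. Each ratio in the second line
of \eqref{eq:ff} converges, since at most one of its two momenta vanishes. So it is
enough to show that $L\xi^4$, $e^{\eta_q}/e_q$ and $e^{-\eta_p}/e_p$ have positive
finite limits, where we index by rescaled momenta. Let
\[
D(s)=\sum_{\mathcal Q}e^{-se_\kappa}-\sum_{\mathcal P}e^{-se_\kappa}.
\]
This converges for each $s>0$. Since $|\mathcal Q|=|\mathcal P|$, Frullani's formula
for the logarithm gives
\begin{equation}\label{eq:frullani}
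\eta_\kappa=-\int_0^\infty e^{-se_\kappa}D(s)\frac{ds}s,\qquad
L\xi^4=\frac{1+g}2\,e_0\exp\int_0^\infty D(s)^2\frac{ds}s .
\end{equation}
We claim that, uniformly in $L$ and in $g\in[1/2,2]$,
\begin{equation}\label{eq:D}
|D(s)|\le Cs,\qquad\text{and}\qquad|D(s)+e^{-se_0}|\le Ce^{-cs}\quad\text{for }s\ge1.
\end{equation}
The second bound follows from $e_\kappa\ge c|\kappa|$. For the first, let
$F(\kappa)=e^{-se_\kappa}$ on $\R/2\pi L\Z$, so that
\[
D(s)=\tfrac12\sum_{\mathcal P}\big(F(\kappa+\pi)+F(\kappa-\pi)-2F(\kappa)\big).
\]
This is at most a constant times the total variation of $F'=-se'F$. The function $e'$
is bounded and has a bounded number of intervals of monotonicity, and $F$ has variation
at most $2$. So the variation of $F'$ is at most $Cs$.

By \eqref{eq:D} and dominated convergence, $\eta_\kappa$ converges for $\kappa\ne0$. To
treat $\kappa=0$ and $\xi$, let $\mathcal I(x)=\int_1^\infty e^{-2sx}\,ds/s$. The
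function $xe^{\mathcal I(x)}$ extends to a continuous positive function on
$[0,\infty)$. Subtracting $\mathbf 1_{s>1}e^{-2se_0}$ under the integrals in
\eqref{eq:frullani} and using \eqref{eq:D}, we see that
\[
\int_0^\infty D(s)^2\frac{ds}s-\mathcal I(e_0)\qquad\text{and}\qquad
\eta_0-\mathcal I(e_0)
\]
both converge. Since $e_0=2|m|$, it follows that $L\xi^4$ and $e^{-\eta_0}/e_0$ have
positive finite limits. The same subtraction gives the limit $g\uparrow1$ at fixed $L$,
and so covers $m=0$.

Finally, the lowest states of the two sectors are $\mathbf q=\emptyset$ and either
$\mathbf p=\emptyset$ or $\mathbf p=\{0\}$. Both have zero momentum, and their matrix
element consists only of factors with positive limits.
\end{proof}

\section{Ground states on different rings}

\begin{lemma}\label{lem:local}
Let $g\in[1/2,2]$, and let $O$ be supported on $n\ge4$ consecutive sites. The
expectations of $O$ in the ground states of $\mathcal H_g$ on two rings of sizes
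$L,L'\ge4n$ differ by at most $C\|O\|\,n/\min(L,L')$.
\end{lemma}

\begin{proof}
By continuity we may assume $g\ne1$. The ground states are invariant under the global
spin flip, so we may assume that $O$ is invariant as well. After a Jordan--Wigner
transformation, $O$ is then an even polynomial in $2n$ Majorana operators. On these
operators the ground state is quasi-free \cite{Pf}. Its covariance matrix consists of
the $n\times n$ block
\[
\Gamma_L(x-y)=\frac1L\sum_{q\in\mathcal Q}e^{iq(x-y)}w(e^{iq}),\qquad
w(z)=\frac{g-z}{|g-z|}\quad(|z|=1),
\]
and of minus its transpose. The trace distance between two quasi-free states is at most
a universal constant times the trace norm of the difference of their covariance
matrices \cite{BMEL}. Let $\widehat w(j)=\int e^{ikj}w(e^{ik})\,dk/2\pi$. It suffices to
show that the matrix $\Gamma_L(x-y)-\widehat w(x-y)$ has trace norm at most $Cn/L$.

Let $\gamma=\min(g,1/g)$. Up to a sign and a possible factor $z$, the function $w(z)$
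equals $((1-\gamma z)/(1-\gamma/z))^{\pm1/2}$. Contracting the contour onto the cut
gives, for $j\ge4$,
\[
\widehat w(\pm j)=\int_0^\gamma\lambda^j\nu_\pm(\lambda)\,d\lambda,\qquad
|\nu_\pm(\lambda)|\le\lambda^{-5/2}
\Big(\gamma+\frac{1-\gamma^2}{\gamma-\lambda}\Big)^{1/2}.
\]
In particular,
\[
\int_0^\gamma\lambda^j|\nu_\pm|\,d\lambda
\le\frac Cj+C\gamma^j\sqrt{\frac{1-\gamma}j}\le\frac Cj .
\]
By Poisson summation, $\Gamma_L(j)=\sum_{l\in\Z}(-1)^l\widehat w(j+lL)$. Hence, for
$|j|<n$,
\[
\Gamma_L(j)-\widehat w(j)=-\int_0^\gamma\frac{\lambda^L}{1+\lambda^L}
\big(\lambda^j\nu_+(\lambda)+\lambda^{-j}\nu_-(\lambda)\big)\,d\lambda .
\]
The matrices $(\lambda^{\pm(x-y)})_{x,y=1}^n$ have rank one and norm at most
$n\lambda^{-n}$. So the trace norm in question is at most $Cn/(L-n)$.
\end{proof}

\end{document}
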